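\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Arb}{\operatorname{Arb}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{On the Canonical Sandpile Action on Eulerian Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sandpile group, rotor-routing, Eulerian tour, basepoint-independence}

\begin{document}

\begin{abstract}
T\'othm\'er\'esz proved that the rotor-routing action of the sandpile group of an Eulerian ribbon digraph, once transferred from arborescences to compatible Eulerian tours, is independent of the root. We give a short proof that never moves the root. The group element taking one tour to another is read off from how much each edge is delayed between the two tours, and the starting point drops out because in-degrees equal out-degrees. The only results we quote are the BEST theorem and the matrix-tree theorem. The proof also yields a canonical definition of the action, which T\'othm\'er\'esz asked for.
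\end{abstract}

\maketitle

\section{Introduction}

A connected graph has as many spanning trees as its sandpile group has elements, and it is natural to look for a simply transitive action behind this equality. Holroyd, Levine, M\'esz\'aros, Peres, Propp and Wilson \cite{Holroyd} constructed one by rotor-routing, for digraphs as well as graphs. It depends on a ribbon structure and on a root vertex. Answering a question of Ellenberg, Chan, Church and Grochow \cite{CCG} showed that for loopless undirected ribbon graphs, the root is irrelevant exactly in the planar case.

T\'othm\'er\'esz \cite{Tot} discovered that the dependence on the root disappears in every genus, and for every Eulerian ribbon digraph, if the arborescences are replaced by the Eulerian tours compatible with the ribbon structure. This is the main theorem of her paper \cite[Theorem 3.1]{Tot}, and the resulting action is called the \emph{tour-rotor action}. Her proof first expresses the rotor-routing action through linear equivalence of chip-and-rotor configurations. This step is \cite[Proposition 3.16]{alg}, which rests on the theory of recurrent configurations and unicycle orbits. She then moves the starting edge along a tour, one step at a time, and follows the change of the arborescence.

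This note has two results, with a common proof.
\begin{enumerate}
\item We reprove the main theorem of \cite{Tot} in full generality. Instead of comparing two roots, we compute with one root and find that the answer does not mention it. We need neither chip-and-rotor equivalence nor recurrent configurations. We do not even assume the theorem of \cite{Holroyd} that rotor-routing is a well-defined, simply transitive action: for Eulerian digraphs it comes out of the same argument.
\item We define the tour-rotor action without choosing a vertex or an edge, as requested in \cite[Problem 3.5]{Tot}. The element taking one tour to another is
\[
\frac{1}{|E|}\sum_{g\in E}\lambda(g)\,\bigl(\one_{\mathrm{head}(g)}-\one_{\mathrm{tail}(g)}\bigr),
\]
where $\lambda(g)$ is the \emph{delay} of the edge $g$ between the two tours.
\end{enumerate}
Both are proved in Section \ref{s:main}. Section \ref{s:medial} records what the definition gives for quasi-trees.

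Some ingredients have appeared before. The link between rotor-routing and Eulerian tours goes back to Priezzhev, Dhar, Dhar and Krishnamurthy \cite{PDDK}; see also \cite[Lemma 4.9]{Holroyd}. Chan, Glass, Macauley, Perkinson, Werner and Yang \cite{angle} recover the acting group element from the edges used by the chips, through their root-dependent \emph{angle} between two trees. Describing a rotor-routing game by linear conditions on the number of chips crossing each edge is also standard \cite{ACE,arrival}. What we add is to combine these numbers with the positions of the edges in the two tours, so that the root cancels.

\section{Preliminaries}

\subsection{Ribbon digraphs, Eulerian tours and arborescences}

Throughout, $D=(V,E)$ is a connected Eulerian digraph with $m\geq 1$ edges. Loops and multiple edges are allowed. Each vertex $v$ has in-degree equal to its out-degree $d^+(v)$, and $D$ is strongly connected. We fix a ribbon structure on $D$, of which we only use the cyclic order of the out-edges at each vertex. We write $g^+$ for the out-edge following $g$ at the tail of $g$.

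An \emph{Eulerian tour} is a cyclic ordering of $E$ in which the head of each edge is the tail of the next. It is \emph{compatible} if it uses the out-edges of each vertex in their given cyclic order. Let $\Arb(D,u)$ be the set of spanning in-arborescences rooted at $u$. These are the edge sets with no directed cycle that contain one out-edge of each vertex $v\neq u$, and none of $u$.

Let $e$ be an edge with tail $u$, and list the edges of a compatible tour $\cE$ starting with $e$. The \emph{last exit} of a vertex is its last out-edge in this list. Let $A_e(\cE)$ be the set of last exits of the vertices other than $u$. We use the BEST theorem in its bijective form.

\begin{fact}[\cite{BEST}; see also {\cite[Section 5.6]{Stanley}}]\label{f:best}
The map $A_e$ is a bijection from the set of compatible tours to $\Arb(D,u)$.
\end{fact}

\subsection{Sandpile group}

A \emph{chip configuration} is a vector in $\Z^V$, and $\Z^V_0$ is the group of those with coordinate sum $0$. For an edge $g$, and for a function $N\colon E\to\Z$, put
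\[
\chi_g=\one_{\mathrm{head}(g)}-\one_{\mathrm{tail}(g)},\qquad \partial N=\sum_{g\in E}N(g)\chi_g .
\]
Firing a vertex $v$ adds the vector $F_v=\sum_{\mathrm{tail}(g)=v}\chi_g$ to a chip configuration. As $D$ is Eulerian,
\begin{equation}\label{eq:euler}
\sum_{v\in V}F_v=\sum_{g\in E}\chi_g=\mathbf 0 .
\end{equation}
We write $\bx\sim\by$ if $\bx-\by$ is an integer combination of the $F_v$. The \emph{sandpile group} is $S(D)=\Z^V_0/\!\sim$.

By \eqref{eq:euler}, any one $F_u$ can be omitted from the relations. Deleting the coordinate $u$ therefore identifies $S(D)$ with the cokernel of the reduced Laplacian. The determinant of this matrix is $|\Arb(D,u)|$ by the matrix-tree theorem (\cite{Tutte}, \cite[Section 5.6]{Stanley}). Together with Fact \ref{f:best}, this gives the following.

\begin{fact}\label{f:count}
The number of compatible tours is $|S(D)|$.
\end{fact}

\subsection{Rotor-routing}

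Fix a root $u$, an arborescence $T\in\Arb(D,u)$ and a class $\xi\in S(D)$. Choose $\bx\in\xi$ with $\bx(v)\geq 0$ for all $v\neq u$. This is possible because $|S(D)|\,(\one_v-\one_u)\sim\mathbf 0$. Each vertex $v\neq u$ has a \emph{rotor}, which initially points along its out-edge in $T$. To \emph{route} $v$ is to turn its rotor from its current edge $g$ to $g^+$, and to send one chip along $g^+$. In a \emph{game from $(\bx,T)$}, we route vertices other than $u$ that hold a positive number of chips, in any order, for as long as there is such a vertex.

The next lemma is standard \cite{Holroyd}. We include its proof for completeness.

\begin{lemma}\label{l:stop}
Every game from $(\bx,T)$ ends. The final chip configuration is $\mathbf 0$, and the final rotors form an arborescence in $\Arb(D,u)$.
\end{lemma}

\begin{proof}
The number of chips at each vertex stays bounded. So if a vertex is routed infinitely often, then so are all its out-neighbors, and eventually so is $u$, which is impossible. Hence the game ends. At that point there are no chips outside $u$, and the total is $0$.

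Suppose that the final rotors contain a directed cycle $C$. As $C\not\subseteq T$, some vertex of $C$ was routed. The last routing at a vertex of $C$ sent a chip to a vertex of $C$, and that chip is still there, a contradiction.
\end{proof}

The \emph{rotor-routing action} \cite{Holroyd} is defined by letting $r_u(\xi,T)$ be the final arborescence. We will see in the proof of Theorem \ref{t:delay} that it does not depend on $\bx$ or on the order of the routings.

\section{The action on compatible Eulerian tours}\label{s:main}

Our goal is the following theorem.

\begin{thm}[{T\'othm\'er\'esz \cite[Theorem 3.1]{Tot}}]\label{t:main}
Let $e$ and $f$ be any two edges of the Eulerian ribbon digraph $D$, with tails $u$ and $w$. For all $\xi\in S(D)$ and all compatible tours $\cE,\cE'$,
\[
r_u(\xi,A_e(\cE))=A_e(\cE')\quad\Longleftrightarrow\quad r_w(\xi,A_f(\cE))=A_f(\cE').
\]
\end{thm}

We show that both sides are equivalent to a condition in which no starting edge occurs. For edges $g$ and $h$, let $\ell_{\cE}(g,h)\in\{1,\dots,m\}$ be the number of steps along $\cE$ from $g$ to the next occurrence of $h$.

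\begin{defn}[Delay]\label{d:delay}
A \emph{delay} from a compatible tour $\cE$ to a compatible tour $\cE'$ is a function $\lambda\colon E\to\Z$ such that
\[
\lambda(h)-\lambda(g)\equiv \ell_{\cE'}(g,h)-\ell_{\cE}(g,h)\pmod m
\]
for all edges $g$ and $h$, with equality when $h=g^+$. We say that $\xi\in S(D)$ \emph{links} $\cE$ to $\cE'$ if $\partial\lambda=m\bx$ for some such delay $\lambda$ and some $\bx\in\xi$.
\end{defn}

To picture this, place the edges at $m$ equally spaced points of a circle, in the order $\cE$, and slide each edge $g$ forward by $\lambda(g)$ places. The congruence says that the edges arrive in the order $\cE'$. The equality says that edges with a common tail do not overtake each other.

\begin{thm}\label{t:delay}
Each $\xi\in S(D)$ links each compatible tour $\cE$ to exactly one compatible tour, denoted $r(\xi,\cE)$. The map $r$ is a simply transitive action of $S(D)$, and for every edge $e$, with tail $u$,
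\begin{equation}\label{eq:main}
r_u(\xi,A_e(\cE))=A_e(r(\xi,\cE)).
\end{equation}
\end{thm}

Thus $r$ is the tour-rotor action, and Definition \ref{d:delay} is a canonical definition of it. We prove both theorems after an example and two lemmas.

\begin{ex}
Let $D$ have edges $p_1,p_2,p_3$ from $a$ to $b$ and $q_1,q_2,q_3$ from $b$ to $a$, cyclically ordered by their indices. Take
\[
\cE=(p_1,q_1,p_2,q_2,p_3,q_3),\qquad \cE'=(p_1,q_2,p_2,q_3,p_3,q_1).
\]
Then $\lambda(p_i)=0$, $\lambda(q_i)=-2$ is a delay with $\partial\lambda=6(\one_b-\one_a)$. So the class of $\one_b-\one_a$ links $\cE$ to $\cE'$. Indeed, with root $a$, one chip at $b$ turns $A_{p_1}(\cE)=\{q_3\}$ into $A_{p_1}(\cE')=\{q_1\}$. With root $b$, we use the representative $2(\one_a-\one_b)$, and two chips at $a$ turn $A_{q_1}(\cE)=\{p_1\}$ into $A_{q_1}(\cE')=\{p_3\}$.
\end{ex}

\begin{lemma}\label{l:unique}
At most one element of $S(D)$ links $\cE$ to $\cE'$.
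\end{lemma}

\begin{proof}
The difference of two delays $\lambda,\mu$ is constant modulo $m$, and it is constant on the out-edges of each vertex. So $\lambda(g)-\mu(g)=c+m\,z(\mathrm{tail}(g))$ for some $c\in\Z$ and $z\in\Z^V$. By \eqref{eq:euler}, the constant $c$ contributes nothing to $\partial(\lambda-\mu)$. Hence $\frac1m\partial\lambda-\frac1m\partial\mu=\sum_v z(v)F_v\sim\mathbf 0$.
\end{proof}

\begin{lemma}\label{l:game}
Let $e$ be an edge with tail $u$. If a game from $(\bx,A_e(\cE))$ ends at $A_e(\cE')$, then the class of $\bx$ links $\cE$ to $\cE'$.
\end{lemma}

\begin{proof}
List both tours starting with $e$, and let $t(g),t'(g)\in\{1,\dots,m\}$ be the positions of $g$ in the two lists. Let $N(g)$ be the number of chips sent along $g$ in the game. We claim that
\[
\lambda=t'-t-mN
\]
is a delay with $\partial\lambda=m\bx$.

The congruence in Definition \ref{d:delay} holds because $\ell_\cE(g,h)\equiv t(h)-t(g)$, and likewise for $\cE'$. For the equality, let $\varrho$ and $\varrho'$ be the indicator functions of the last exits of the two lists. They agree on the out-edges of $u$, since both lists leave $u$ last along the edge $g$ with $g^+=e$. At the other vertices, they mark the initial and the final rotors. We have
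\begin{align*}
t(g^+)-t(g)&=\ell_{\cE}(g,g^+)-m\varrho(g),\\
t'(g^+)-t'(g)&=\ell_{\cE'}(g,g^+)-m\varrho'(g),\\
N(g^+)-N(g)&=\varrho(g)-\varrho'(g).
\end{align*}
The first two lines hold by compatibility: $g^+$ is listed after $g$ unless $g$ is a last exit. The third holds because the rotor turns away from $g$ exactly $N(g^+)$ times, and onto $g$ exactly $N(g)$ times. Combining the three lines gives $\lambda(g^+)-\lambda(g)=\ell_{\cE'}(g,g^+)-\ell_{\cE}(g,g^+)$, so $\lambda$ is a delay.

Each passage of $\cE$ through a vertex $v$ enters at some position $i$ and leaves at position $i+1$, contributing $-1$ to $(\partial t)(v)$. The one exception is the passage through $u$ that enters at position $m$ and leaves at position $1$, which contributes $m-1$. The same holds for $\cE'$, so $\partial t=m\one_u-d^+=\partial t'$. The game ends with no chips, so $\bx+\partial N=\mathbf 0$. Therefore $\partial\lambda=-m\,\partial N=m\bx$.
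\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:delay}]
Fix $\cE$, and let $L_\xi$ be the set of compatible tours to which $\xi$ links $\cE$. These sets are pairwise disjoint by Lemma \ref{l:unique}. Now take any edge $e$, and any game from $(\bx,A_e(\cE))$ with $\bx\in\xi$. By Lemma \ref{l:stop} and Fact \ref{f:best}, it ends at $A_e(\cE')$ for some compatible tour $\cE'$, and $\cE'\in L_\xi$ by Lemma \ref{l:game}.

So we have $|S(D)|$ disjoint nonempty sets of compatible tours. By Fact \ref{f:count}, each has exactly one element, and together they contain every compatible tour. Thus $r(\xi,\cE)$ is well defined, and $\xi\mapsto r(\xi,\cE)$ is a bijection. Moreover, every game as above ends at $A_e(r(\xi,\cE))$. This shows that $r_u$ is well defined, and proves \eqref{eq:main}.

The zero function is a delay from $\cE$ to itself, and the sum of a delay from $\cE$ to $\cE'$ and a delay from $\cE'$ to $\cE''$ is a delay from $\cE$ to $\cE''$. Hence $r$ is a group action, and it is simply transitive by the bijection above. This proves Theorem \ref{t:delay}.

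Finally, by \eqref{eq:main} and the injectivity of $A_e$ and $A_f$, both sides of Theorem \ref{t:main} say that $r(\xi,\cE)=\cE'$.
\end{proof}

\section{Special case: Medial digraphs and quasi-trees}\label{s:medial}

Let $G$ be a graph cellularly embedded in a closed orientable surface, and let $D$ be its medial digraph. Every vertex of $D$ has out-degree $2$, so every Eulerian tour is compatible, and $g^+$ is simply the other edge with the same tail as $g$. By a result of Bouchet, these tours correspond to the spanning quasi-trees of $G$; see \cite[Section 5.1]{Tot}. It is proved in \cite[Section 5.4]{Tot} that $S(D)$ is the Jacobian of the embedded graph, and that the tour-rotor action is the action of Baker, Ding and Kim \cite{BDK} on quasi-trees. We do not reprove these identifications. Given them, Theorem \ref{t:delay} describes that action with no base edge and no reference orientation: the element of $S(D)$ taking a quasi-tree $Q$ to a quasi-tree $Q'$ is the class of
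\[
\frac{1}{2|E(G)|}\,\partial\lambda,
\]
where $\lambda$ is any delay from the boundary tour of $Q$ to the boundary tour of $Q'$.

\begin{thebibliography}{99}

\bibitem{BEST} T. van Aardenne-Ehrenfest and N. G. de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin \textbf{28} (1951), 203--217.

\bibitem{ACE} D. Auger, P. Coucheney and K. R. Etse, \emph{Linear extensions of rotor-routing in directed graphs: reachability problems}, arXiv:2411.18364.

\bibitem{BDK} M. Baker, C. Ding and D. Kim, \emph{The Jacobian of a regular orthogonal matroid and torsor structures on spanning quasi-trees of ribbon graphs}, preprint, 2025.

\bibitem{CCG} M. Chan, T. Church and J. A. Grochow, \emph{Rotor-routing and spanning trees on planar graphs}, Int. Math. Res. Not. IMRN (2015), no.~11, 3225--3244.

\bibitem{angle} M. Chan, D. Glass, M. Macauley, D. Perkinson, C. Werner and Q. Yang, \emph{Sandpiles, spanning trees, and plane duality}, SIAM J. Discrete Math. \textbf{29} (2015), 461--471.

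\bibitem{arrival} J. Dohrau, B. G\"artner, M. Kohler, J. Matou\v{s}ek and E. Welzl, \emph{ARRIVAL: a zero-player graph game in $\mathrm{NP}\cap\mathrm{coNP}$}, in: A Journey Through Discrete Mathematics, Springer, 2017, 367--374.

\bibitem{Holroyd} A. E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp and D. B. Wilson, \emph{Chip-firing and rotor-routing on directed graphs}, in: In and Out of Equilibrium 2, Progr. Probab. \textbf{60}, Birkh\"auser, 2008, 331--364.

\bibitem{PDDK} V. B. Priezzhev, D. Dhar, A. Dhar and S. Krishnamurthy, \emph{Eulerian walkers as a model of self-organized criticality}, Phys. Rev. Lett. \textbf{77} (1996), 5079--5082.

\bibitem{Stanley} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 2}, Cambridge University Press, 1999.

\bibitem{alg} L. T\'othm\'er\'esz, \emph{Algorithmic aspects of rotor-routing and the notion of linear equivalence}, Discrete Appl. Math. \textbf{236} (2018), 428--437.

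\bibitem{Tot} L. T\'othm\'er\'esz, \emph{On canonical sandpile actions of embedded graphs}, Advances in Combinatorics 2026:6, doi:10.19086/aic.2026.6; arXiv:2504.05275.

\bibitem{Tutte} W. T. Tutte, \emph{The dissection of equilateral triangles into equilateral triangles}, Proc. Cambridge Philos. Soc. \textbf{44} (1948), 463--482.

\end{thebibliography}

\end{document}
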